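\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\problem}[3]%
{\begin{center}\fbox{\begin{tabular}{rl}%
\multicolumn{2}{l}{\textsc{#1}}\\
Instance: & \parbox[t]{0.72\textwidth}{#2}\\
Problem: & \parbox[t]{0.72\textwidth}{#3}
\end{tabular}}\end{center}}

\newcommand{\egal}{\textsc{CEO}}
\newcommand{\egalD}{\textsc{Discrete-CEO}}
\newcommand{\util}{\textsc{CUO}}
\newcommand{\utilD}{\textsc{Discrete-CUO}}

\title{Short Hardness Proofs for Socially-Efficient Cake Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A cake is to be divided among $n$ players, one interval each. Aumann, Dombb and Hassidim proved that maximizing either the utilitarian or the egalitarian welfare of such a division is strongly NP-hard, and that the egalitarian optimum is NP-hard to approximate within any factor below $2$. We give short proofs of these results, for normalized piecewise-uniform valuations and for indivisible items at once. Each reduction is a single word, in which every letter stands for a cell of cake that exactly one player wants. The egalitarian proof also gives more: repeating its letters raises the hardness factor from $2$ to $n^{1/2-\epsilon}$.
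\end{abstract}

\section{Introduction}

Consider an observatory that must share one night of telescope time among several teams. Each team needs an uninterrupted session, and each cares about different hours, depending on when its targets are visible. The director may want the schedule with the largest total benefit, or the one that is best for the least fortunate team. Can either be computed efficiently?

This is \emph{cake cutting with connected pieces}, and the two goals are the \emph{utilitarian} and the \emph{egalitarian} welfare. The main result of Aumann, Dombb and Hassidim~\cite{ADH12} is that both are intractable, even for very simple valuations. Here we show that this follows almost directly from one fact: a player who collects value from two places must also take everything between them.

\paragraph{Results.}
We reprove the hardness theorems of~\cite{ADH12} in full. Both welfare problems are strongly NP-complete, for a continuous cake and for a row of items. Unless P=NP, the egalitarian problem has no approximation better than $2$, and the utilitarian problem has no FPTAS (Theorems~\ref{thm:egal} and~\ref{thm:util}, and Corollary~\ref{cor:fptas}). The only outside facts needed are the NP-hardness of \textsc{3-Coloring} and of \textsc{Independent Set}.

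The egalitarian reduction writes each vertex of a graph four times. The three gaps between the copies are the three colors, and each edge contributes one player per color. There are no separators, dummy players or filler values, and the valuations are normalized and piecewise-uniform from the start. The utilitarian reduction uses one gap per vertex and adds a separator.

With more gaps per color, the same proof shows that the egalitarian optimum is NP-hard to approximate within $n^{1/2-\epsilon}$ (Theorem~\ref{thm:sqrt}). The approximability of this objective was left open in~\cite{ADH12,ABKR19}, and we know of no earlier hardness factor above $2$.

For completeness, Section~\ref{sec:approx} gives a short derivation of a constant-factor approximation for utilitarian welfare, the main positive result of~\cite{ADH12}. The guarantee and the underlying method of that section are already known.

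\paragraph{Related Work.}
The egalitarian proof in~\cite{ADH12} starts from three-dimensional matching. It uses three families of players, adds filler intervals to normalize the valuations, and then rescales the cake to make them uniform. Utilitarian hardness is derived from it by two further reductions, through a segment packing problem.

Several later proofs treat indivisible items on a path. Bouveret et al.~\cite{BCEIP17} and Goldberg et al.~\cite{GHS20} show that deciding the existence of a proportional allocation is NP-hard. This gives exact hardness for the discrete egalitarian problem (see also~\cite{BDDHS26}). Misra et al.~\cite{MSVV21} prove utilitarian hardness for binary valuations. Kawase et al.~\cite{KRS24} treat both objectives for binary valuations. They obtain utilitarian hardness from a version of 3SAT in which every literal occurs twice, and an egalitarian gap of $2$ when each player wants at most six items and each item is wanted by at most three players. For the continuous cake, Arunachaleswaran et al.~\cite{ABKR19} show that utilitarian welfare is APX-hard. Bei et al.~\cite{BCHTY12} prove hardness of order $\sqrt n$ for a different problem, utilitarian welfare subject to proportionality.

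Our basic device, placing the cells of some players between the cells of another, is not new. It is used, together with separators, in the satisfiability reductions of~\cite{ABKR19}. Dondi and Sikora~\cite{DS21} use it for the \textsc{Longest Run Subsequence} problem, and our utilitarian word can be viewed as a pared-down form of their reduction from independent set. Separating players already appear in~\cite{ADH12}. What we add is the coloring word, which needs neither separators nor padding, its amplification, and a direct count for the utilitarian optimum that covers continuous and discrete divisions together.

\section{Model and Definitions}\label{sec:model}

\paragraph{Valuation Functions.}
The cake is $[0,1]$. Player $i\in[n]$ has a non-atomic measure $v_i$ on it, normalized so that $v_i([0,1])=1$. Single points are therefore worthless, and we ignore the endpoints of intervals. A valuation is \emph{piecewise-uniform} if it is the uniform distribution on a finite union of intervals.

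\paragraph{Connected Divisions and Welfare.}
A \emph{division} $x$ partitions the cake into $n$ intervals, possibly empty, one for each player. If $u_i(x)$ is player $i$'s value for her interval, the utilitarian welfare is $u(x)=\sum_i u_i(x)$ and the egalitarian welfare is $eg(x)=\min_i u_i(x)$. To describe a good division it suffices to give the players disjoint intervals, since leftover cake can be attached to neighboring pieces without harming anyone. We follow the problem names of~\cite{ADH12}.

\problem{Connected Egalitarian Optimum (CEO)}{Valuations $v_1,\dots,v_n$ and a number $B$.}{Is $eg(x)\geq B$ for some division $x$?}

\problem{Connected Utilitarian Optimum (CUO)}{Valuations $v_1,\dots,v_n$ and a number $B$.}{Is $u(x)\geq B$ for some division $x$?}

In \egalD\ and \utilD\ the cake is a row of items with nonnegative additive values, and cuts must fall between items. A \emph{$\rho$-approximation} is a polynomial-time algorithm that finds a division whose welfare is at least $1/\rho$ times the optimum.

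\paragraph{Complexity and Input Models.}
In Section~\ref{sec:hard} the valuations are given explicitly, as step-function densities with rational data. All four problems are then in NP. For the discrete ones, the division is a certificate. For the continuous ones, guess the order of the players and, for each cut, which two consecutive breakpoints of the densities enclose it. The utilities become affine functions of the cuts, and what remains is a linear program.

In Section~\ref{sec:approx} we use only oracle access: a player can be asked to evaluate an interval, or to mark a prefix of the cake with a given value.

\section{Hardness}\label{sec:hard}

We describe an instance by a \emph{word} whose letters are the players. Split the cake into equal \emph{cells}, one for each position of the word. Each player's valuation is uniform on the cells that carry her letter. Thus a player who occurs $k$ times values each of her own cells at $1/k$, and all other cells at $0$.

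These valuations are normalized and piecewise-uniform. All numerators and denominators in their description are bounded by the length of the word, so our reductions prove \emph{strong} NP-hardness. Taking the cells as items gives a discrete instance. The divisions we construct cut only between cells, and our upper bounds hold for arbitrary cuts, so every proof below covers both variants.

\begin{lemma}\label{lem:gap}
If a player occurs $k$ times and gets value greater than $1/k$, then her piece contains all the cells between some two consecutive occurrences of her letter.
\end{lemma}

\begin{proof}
Her piece meets at least two of her cells, and it is an interval.
\end{proof}

\subsection{Hardness of Maximizing Egalitarian Welfare}

\begin{theorem}\label{thm:egal}
\egal\ and \egalD\ are strongly NP-complete, and neither has a $(2-\epsilon)$-approximation for any $\epsilon>0$ unless P=NP. This is so already for explicitly given piecewise-uniform valuations.
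\end{theorem}

\begin{proof}
We reduce from \textsc{3-Coloring}~\cite{GJ79}. Given a graph $G=(V,E)$, create a player $a$ for every vertex $a$, and players $e_1,e_2,e_3$ for every edge $e$. Let $L_a^c$ list, in any order, the players $e_c$ for which $e$ is incident with $a$. The word is the concatenation, over all $a\in V$, of the blocks
\[
a\;L_a^1\;a\;L_a^2\;a\;L_a^3\;a .
\]
A vertex player has four cells, worth $1/4$ each. For $e=ab$, the player $e_c$ has two cells, worth $1/2$ each: one in $L_a^c$ and one in $L_b^c$.

Suppose that $G$ has a proper $3$-coloring. Give each vertex $a$ the interval $a\,L_a^c\,a$, where $c$ is its color. For every edge $e$ and color $c$, some endpoint of $e$ is not colored $c$, so one of the cells of $e_c$ is still free; give it to her. Every player gets $1/2$.

Conversely, suppose that every player gets more than $1/4$. By Lemma~\ref{lem:gap}, the piece of each vertex $a$ contains $L_a^c$ for some $c$. Color $a$ with such a $c$. If both ends of an edge $e$ had color $c$, then $e_c$ would lose both her cells and get $0$. Hence the coloring is proper.

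The optimum is therefore at least $1/2$ if $G$ is $3$-colorable, and at most $1/4$ otherwise. The bound $B=1/2$ distinguishes these cases, as does any approximation with factor below $2$.
\end{proof}

\subsection{Hardness of Maximizing Utilitarian Welfare}

\begin{theorem}\label{thm:util}
\util\ and \utilD\ are strongly NP-complete, already for explicitly given piecewise-uniform valuations.
\end{theorem}

\begin{proof}
We reduce from \textsc{Independent Set}~\cite{GJ79}. Let $G=(V,E)$ have independence number $\alpha$. Create a player for every vertex, a player for every edge, and a \emph{guard} $g_a$ for every vertex $a$. Let $L_a$ list the edges incident with $a$. The word is the concatenation, over all $a\in V$, of the blocks
\[
a\;L_a\;a\;g_a .
\]
Vertex and edge players have two cells, worth $1/2$ each. A guard has one cell, worth $1$. It suffices to show that the optimal utilitarian welfare is
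\begin{equation}\label{eq:opt}
OPT=|V|+\frac{|V|+|E|+\alpha}{2}\,.
\end{equation}

Take a maximum independent set, and give each of its vertices $a$ the interval $a\,L_a\,a$. Every other player still has a free cell of her own; give it to her. The total value is the right-hand side of~\eqref{eq:opt}.

Conversely, consider any division $x$. Let $S$ be the set of vertices, and $F$ the set of edges, whose players get more than $1/2$. Let $m_S$ be the number of edges with both ends in $S$. By Lemma~\ref{lem:gap}, each $a\in S$ takes all of $L_a$, so these $m_S$ edge players get $0$. By the same lemma, each edge in $F$ takes a guard's entire cell, since her two cells lie in different blocks. The pieces are disjoint, so at least $|F|$ guards get $0$. Therefore
\begin{equation}\label{eq:count}
u(x)\;\leq\;
\underbrace{\frac{|V|+|S|}{2}}_{\text{vertices}}
+\underbrace{\frac{|E|-m_S+|F|}{2}}_{\text{edges}}
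+\underbrace{\vphantom{\frac{|V|}{2}}|V|-|F|}_{\text{guards}}
\;\leq\;|V|+\frac{|V|+|E|+(|S|-m_S)}{2}\,.
\end{equation}
Deleting one end of each edge inside $S$ leaves an independent set, so $|S|-m_S\leq\alpha$. This proves~\eqref{eq:opt}.
\end{proof}

\begin{corollary}\label{cor:fptas}
Unless P=NP, neither \util\ nor \utilD\ has an FPTAS.
\end{corollary}

\begin{proof}
Since $OPT\leq n$, a $(1+\frac{1}{4n})$-approximation finds $OPT$ up to an error of $1/4$. By~\eqref{eq:opt}, this determines $\alpha$.
\end{proof}

The same count recovers the stronger result of~\cite{ABKR19} that there is no PTAS. For a cubic graph, $|E|=3|V|/2$ and $\alpha\geq|V|/4$, so $OPT\leq 19\alpha/2$. By~\eqref{eq:count}, a division of welfare at least $(1-\delta)OPT$ yields an independent set of size at least $(1-19\delta)\alpha$. But maximum independent set in cubic graphs has no PTAS unless P=NP~\cite{AK00}.

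\subsection{Beyond the Factor of Two}

In Theorem~\ref{thm:egal}, a vertex can avoid choosing a color only by settling for a single cell. To widen the gap, we make single cells less valuable.

\begin{theorem}\label{thm:sqrt}
Fix $0<\epsilon<1/2$. Unless P=NP, neither \egal\ nor \egalD\ has a constant-factor approximation, or even an $n^{1/2-\epsilon}$-approximation. This is so already for explicitly given piecewise-uniform valuations.
\end{theorem}

\begin{proof}
Let $G=(V,E)$ be a graph and $K$ a positive integer. In the block of a vertex $a$, write the letter $a$ exactly $3K+1$ times. Of the $3K$ gaps between these letters, give the first $K$ color $1$, the next $K$ color $2$, and the last $K$ color $3$. For every edge $ab$, and every pair of equally colored gaps, one of $a$ and one of $b$, create a player and write her letter once in each of the two gaps. For $K=1$ this is the word of Theorem~\ref{thm:egal}.

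Given a proper $3$-coloring, let each vertex take the $K$ gaps of its color, together with the $K+1$ cells that bound them. Every other player has a free cell, worth $1/2$. So everyone gets at least $(K+1)/(3K+1)$.

Conversely, suppose that everyone gets more than $1/(3K+1)$. By Lemma~\ref{lem:gap}, each vertex takes one of its gaps entirely; give it the color of such a gap. If two adjacent vertices had the same color, the player created for their two gaps would get $0$. Hence the coloring is proper.

Any approximation with factor below $K+1$ thus decides \textsc{3-Coloring}. This rules out constant factors. Now put $s=|V|+3|E|$ and $K=s^{\lceil 1/\epsilon\rceil}$. The word has polynomial length, and $n=|V|+3K^2|E|\leq sK^2$. Hence $n^{1/2-\epsilon}\leq s^{1/2}K^{1-2\epsilon}\leq K$.
\end{proof}

\section{Approximating the Utilitarian Welfare}\label{sec:approx}

The factor $8+o(1)$ of~\cite{ADH12} was improved to $2+o(1)$ in~\cite{ABKR19}, by a reduction to interval scheduling. The proof below is a variant of the two-phase (or local-ratio) scheduling algorithm of~\cite{BD00,BBFNS01}, written as one recurrence.

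\begin{theorem}
\utilD\ has a $2$-approximation. In the oracle model, for every $\epsilon>0$, a division within a factor $2+\epsilon$ of the utilitarian optimum can be found in time polynomial in $n$ and $1/\epsilon$.
\end{theorem}

\begin{proof}
Let the items be $1,\dots,m$, and write $(s,t]$ for the items $s+1,\dots,t$. We compute vectors $0=p^0\leq p^1\leq\dots\leq p^m$, indexed by the players, with coordinate sums $P^0,\dots,P^m$. At step $t$, choose a player $i$ and an index $0\leq s<t$ that maximize
\[
v_i(s,t]-p_i^s-(P^{t-1}-P^s).
\]
Obtain $p^t$ from $p^{t-1}$ by adding this maximum to coordinate $i$ if it is positive; otherwise set $p^t=p^{t-1}$. Then
\begin{equation}\label{eq:price}
v_j(r,t]\leq p_j^r+P^t-P^r\qquad\text{for all $j$ and all $r<t$,}
\end{equation}
with equality for $(j,r)=(i,s)$ if coordinate $i$ was raised. Summing~\eqref{eq:price} over the nonempty pieces of an optimal division shows that the optimum is at most $2P^m$.

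We claim that for every $t$ and every set $S$ of players, we can give members of $S$ disjoint intervals in $(0,t]$ of total value at least $\sum_{j\in S}p_j^t$. This is trivial for $t=0$. If step $t$ raised no coordinate in $S$, recurse on $(t-1,S)$. If it raised $i\in S$ using the index $s$, give $(s,t]$ to $i$ and recurse on $(s,S\setminus\{i\})$. By the equality in~\eqref{eq:price}, the total value is at least $\sum_{j\in S}p_j^s+P^t-P^s\geq\sum_{j\in S}p_j^t$. For $t=m$ and $S=[n]$, this recursion takes at most $m$ steps and gives welfare at least $P^m$.

For a continuous cake, let $q=\lceil n(2+\epsilon)/\epsilon\rceil$, and have every player mark the cake into $q$ intervals of equal value to her. All the marks together create at most $nq$ items, each worth at most $1/q$ to anyone. Moving each cut rightward to the nearest item boundary costs each player at most $1/q$. Since the optimum is at least $1$, the discrete optimum is at least a fraction $1-n/q\geq 2/(2+\epsilon)$ of it. Now apply the discrete algorithm.
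\end{proof}

\section{Open Problems}

Two gaps between the upper and lower bounds remain.

\begin{itemize}
\item \emph{Egalitarian Welfare:} On a continuous cake, a connected division giving everyone $1/n$ can be found efficiently~\cite{DS61}, and it is an $n$-approximation. Theorem~\ref{thm:sqrt} rules out $n^{1/2-\epsilon}$. What is the right exponent? Our construction stops at $1/2$ because it spends a player on every pair of conflicting gaps.

\item \emph{Utilitarian Welfare:} The best achievable factor is a constant greater than $1$ unless P=NP, and every factor above $2$ is achievable. What is its value?
\end{itemize}

\end{document}
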